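\documentstyle[12pt]{article}
\begin{document}

\begin{center}
{\Large\bf Exact Quasinormal Modes of the Coupled Perturbations of Charged Dilaton Black Holes in 2+1 Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

The coupled perturbations of the metric, the Maxwell field and the dilaton are solved exactly for the charged black hole of low-energy string theory in 2+1 dimensions. They reduce to two master equations, whose solutions are obtained by applying first order operators to hypergeometric functions. The complete quasinormal spectrum of the static black hole is found for every non-extreme charge and every angular number. It is pure imaginary and contains three diffusive modes which a test scalar field does not have. The black hole is shown to be linearly stable in each angular sector. Exact frequencies and mode stability are also obtained for the spinning charged black hole.

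\section{Introduction}

The quasinormal modes (QNM's) of a black hole describe its return to equilibrium, and a growing mode signals an instability \cite{kok}. They can seldom be computed in closed form. For this reason the exactly solvable examples in 2+1 dimensions, beginning with the BTZ black hole \cite{btz}, have been studied in detail.

A charged example is the black hole of Chan and Mann \cite{chan}, which solves the equations of the action
\begin{equation}
S=\int d^3x\sqrt{-g}\left[R-4(\nabla\phi)^2-e^{-4\phi}F_{\mu\nu}F^{\mu\nu}+2\Lambda e^{4\phi}\right].
\label{action}
\end{equation}
Fernando \cite{fer1} solved the massless scalar equation on this background and obtained exact frequencies. The calculation was extended to Dirac fields \cite{lop}, charged scalars \cite{fer2}, the slowly spinning uncharged black hole \cite{fer3} and the extreme black hole \cite{fer4}. These works treat test fields. Unlike pure gravity in 2+1 dimensions, the theory (\ref{action}) has two propagating degrees of freedom of its own, and these decide whether the black hole is stable.

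In the string frame the solution is the product of a circle and the two dimensional charged black hole of \cite{mny}. The corresponding black branes have been studied in holography. Betzios et al.\ \cite{bet} solved the helicity two fluctuations of the neutral brane analytically and treated the other sectors numerically. The work closest to ours is that of G\"ursoy et al.\ \cite{gur} on the charged brane. They solved the helicity two sector, which obeys the test scalar equation. They left aside the coupled sectors at non-zero momentum. At zero momentum they found a Heun equation for the gauge field, which they did not solve.

In this paper we solve the full linearized equations of (\ref{action}), including this Heun equation. For angular number $m\neq0$, the modes of the static charged black hole which decay at infinity are the test scalar ones together with three new modes. Two have $\omega=-2im^2$. The third is the least damped of all, and has
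\begin{equation}
\omega=-\frac{4im^2\sqrt{M^2-64Q^2\Lambda}}{M+\sqrt{M^2+128m^2Q^2}} .
\label{slow}
\end{equation}
We also determine which test scalar frequencies are lost in each channel, and we treat the spinning charged black hole. We know of no earlier exact solution of this coupled problem.

Two of the ideas used here are classical. The decoupling by constant linear combinations is modelled on the Reissner-Nordstr\"om case \cite{mon,cha} and its extension by Kodama and Ishibashi \cite{ki}; see \cite{jan} for general Einstein-Maxwell-scalar backgrounds. Our background is a large dimension limit of charged branes \cite{gur}, so a decoupling is to be expected from \cite{ki}. We derive it directly. The passage between wave equations by first order (Darboux) transformations follows Chandrasekhar \cite{cha}. Diffusive modes of charged branes are known at long wavelength from the large dimension effective equations \cite{emp}, whereas the formulas here hold at all wavelengths.

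Section 2 describes the black hole. The perturbation equations are decoupled in section 3 and solved in section 4. Sections 5, 6 and 7 give the QNM's of the uncharged, the charged and the spinning black holes. Section 8 concludes.

\section{Static Charged Dilaton Black Holes in 2+1 Dimensions}

For $\Lambda>0$ and $M>8Q\sqrt\Lambda\geq0$ the solution is
$$
ds^2=-8\Lambda r^2f\,dt^2+\frac{dr^2}{2\Lambda f}+r^2d\theta^2,\qquad e^{-2\phi}=r,\qquad F_{rt}=\frac{2Q}{r^2},
$$
\begin{equation}
f=\left(1-\frac{r_e}{r}\right)\left(1-\frac{r_c}{r}\right),\qquad r_{e,c}=\frac{M\pm\sqrt{M^2-64Q^2\Lambda}}{8\Lambda}.
\end{equation}
The event horizon is at $r_e$ and the Cauchy horizon at $r_c$. We write
\begin{equation}
\mu=r_e+r_c,\qquad \Delta=r_e-r_c,\qquad q=\sqrt{r_er_c},\qquad \kappa=\mu/\Delta .
\end{equation}

From now on we use the rescaled string metric $2\Lambda e^{4\phi}g_{\mu\nu}$, the field strength $2\sqrt\Lambda F$ and the dilaton $\Phi=-2\phi$. The field equations become
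$$
E_{\mu\nu}\equiv R_{\mu\nu}-\nabla_\mu\nabla_\nu\Phi-F_{\mu\alpha}F_\nu{}^\alpha=0,\qquad \nabla^\mu(e^\Phi F_{\mu\nu})=0,
$$
\begin{equation}
\nabla^2\Phi+(\nabla\Phi)^2=1+\frac12F^2 .
\label{field}
\end{equation}
With $\tau=4\Lambda t$, $\rho=\ln r$ and $x=\sqrt{2\Lambda}\,\theta$ the black hole is
\begin{equation}
ds^2=-f\,d\tau^2+\frac{d\rho^2}{f}+dx^2,\qquad \Phi=\rho,\qquad F_{\rho\tau}=\frac qr .
\label{back}
\end{equation}
A prime denotes $\partial_\rho$, so that $f'=\mu/r-2q^2/r^2$ and $f''+f'=2q^2/r^2$. The tortoise coordinate is
\begin{equation}
r_*=\frac{\kappa+1}{2}\ln(r-r_e)-\frac{\kappa-1}{2}\ln(r-r_c),\qquad \partial_*=f\partial_\rho .
\end{equation}
Modes are written as
\begin{equation}
e^{-i\omega t+im\theta}=e^{-s\tau+ikx},\qquad \omega=-4i\Lambda s,\qquad k^2=\frac{m^2}{2\Lambda}.
\end{equation}
A mode grows in time if ${\rm Re}\,s<0$. The massless scalar equation solved in \cite{fer1} is $r^{-1}\partial_*(r\partial_*\Psi)=(s^2+k^2f)\Psi$. It factorizes as
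\begin{equation}
\frac1r\,P\left[r(\partial_*-k^2)\Psi\right]=\lambda\Psi,\qquad P\equiv\partial_*+k^2,\qquad\lambda\equiv s^2-k^4 .
\label{scalar}
\end{equation}

\section{Coupled Perturbations of Charged Black Holes}

In this section $k\neq0$; the case $m=0$ is treated in section 6.2. The time dependence may be arbitrary, with $s^2$ standing for $\partial_\tau^2$.

\subsection{Linearized equations}

Indices $i,j$ and the derivative $\nabla$ now refer to the $(\tau,\rho)$ plane, with $\epsilon_{\rho\tau}=1$. Let $n_i=\partial_i\rho$. Then $n^i\partial_i=\partial_*$ and $\nabla_in_j=\frac12f'g_{ij}$.

Gauge transformations shift $\delta g_{xx}$, $\delta g_{ix}$ and $\delta A_x$ by $2ik\zeta_x$, $ik\zeta_i+\partial_i\zeta_x$ and $ik\zeta$. These three quantities can therefore be set to zero algebraically, and this fixes the gauge completely. The remaining fields are $h_{ij}=\delta g_{ij}$, with trace $h$, and $\delta A_i$ and $\delta\Phi$.

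From the perturbed two dimensional fields we define ${\cal Q}$, ${\cal M}$ and $X$ by
$$
F_{ij}=e^{-\Phi}{\cal Q}\,\epsilon_{ij},\qquad {\cal M}=e^\Phi\left[1-(\nabla\Phi)^2\right]+e^{-\Phi}{\cal Q}^2,
$$
\begin{equation}
X=1-(\nabla\Phi)^2-e^{-2\Phi}{\cal Q}^2 .
\end{equation}
Their background values are $q$, $\mu$ and $f'$. Our variables are
\begin{equation}
\psi=-\frac{\delta{\cal Q}}{k^2},\qquad\eta=\frac{\delta{\cal M}}{k^2},\qquad u=rh,\qquad y=u-\eta .
\label{vars}
\end{equation}

With $K_{ij}=\frac12\partial_xh_{ij}$ and $K=K^i{}_i$, one has to first order
$$
R_{xx}=-\partial_xK,\qquad R_{ix}=\nabla^jK_{ij}-\nabla_iK,\qquad R_{ij}=\frac12R^{(2)}g_{ij}-\partial_xK_{ij},
$$
and the $ix$ component of the Hessian of $\Phi$ is $\partial_i\partial_x\delta\Phi-K_{ij}n^j$. The equation $E_{xx}=0$ and the Maxwell equations give
\begin{equation}
\delta\Phi=-\frac h2,\qquad r\,\delta A_i=\epsilon_{ij}\nabla^j\psi .
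\label{simple}
\end{equation}
The equation $E_{ix}=0$ then becomes
\begin{equation}
\nabla^j(rh_{ij})=\frac{2q}{r}\nabla_i\psi .
\label{div}
\end{equation}
The trace-free part of $E_{ij}=0$ and the dilaton equation combine into
\begin{equation}
\delta\left(\nabla_i\nabla_j\Phi-\frac12g_{ij}X\right)=\frac{k^2}{2}\left(h_{ij}-hg_{ij}\right).
\label{tensor}
\end{equation}
The trace of $E_{ij}=0$ is redundant. Indeed, when the Maxwell and dilaton equations hold, the Bianchi identity reads $\nabla^\mu(e^\Phi E_{\mu\nu})=\frac12e^\Phi\partial_\nu E^\mu{}_\mu$. Its $x$ component forces this trace to vanish, since $k\neq0$.

These equations can be rewritten with the operator
\begin{equation}
L=\nabla^2-\partial_*-k^2,\qquad fL=(\partial_*-k^2-f)P-\lambda .
\label{L}
\end{equation}
The definition of ${\cal Q}$ gives $r\,\delta F_{\rho\tau}=\delta{\cal Q}+qh$. By eq.(\ref{simple}) this is
\begin{equation}
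L\psi=-\frac qr\,u .
\label{Lpsi}
\end{equation}
Next, there is the identity
$$
\nabla_i{\cal M}=-2e^\Phi\nabla^j\Phi\left(\nabla_i\nabla_j\Phi-\frac12g_{ij}X\right)+2e^{-\Phi}{\cal Q}\nabla_i{\cal Q}.
$$
Hence the contraction of eq.(\ref{tensor}) with $n^j$ is equivalent to $r(hn_i-h_{ij}n^j)=J_i$, where $J_i=\nabla_i\eta+(2q/r)\nabla_i\psi$. In components,
\begin{equation}
rh_{\tau\tau}=-J_*,\qquad rh_{\tau*}=-J_\tau,\qquad rh_{**}=fu-J_* .
\label{hJ}
\end{equation}
The definition of ${\cal M}$ gives $k^2\eta=-\frac12f'u+rh_{**}+r\partial_*h-2qk^2\psi/r$. With eq.(\ref{hJ}) this is
\begin{equation}
{\cal K}u=Py-\frac{2q}{r}P\psi,\qquad {\cal K}\equiv k^2+\frac{f'}{2}.
\label{con}
\end{equation}
The $\tau$ component of eq.(\ref{div}) is now an identity. Its other component is $\nabla^iJ_i=\partial_*u+\frac12f'u-(2q/r)\partial_*\psi$. By eq.(\ref{con}) this is equivalent to $L\eta+(2q/r)L\psi=f'u$, that is, to
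\begin{equation}
L\eta=\frac\mu r\,u .
\label{Leta}
\end{equation}
Finally, eq.(\ref{div}) gives
$$
\delta\left[\nabla^2\Phi+(\nabla\Phi)^2\right]=-\frac12(\nabla^2+\partial_*+f')h-\frac{2q}{r^2}\partial_*\psi .
$$
Since $L(rh)=r(\nabla^2+\partial_*+f'-k^2)h$, the trace of eq.(\ref{tensor}) is $Lu=-(4q/r)P\psi+2q^2u/r^2$. Subtracting eq.(\ref{Leta}),
\begin{equation}
Ly=-\frac{4q}{r}P\psi-f'u .
\label{Ly}
\end{equation}

For $f>0$ a symmetric tensor in the plane is determined by its trace and its contraction with $n$. Thus the linearized field equations are equivalent to eqs.(\ref{Lpsi}), (\ref{con}), (\ref{Leta}) and (\ref{Ly}), with the fields given by eqs.(\ref{simple}) and (\ref{hJ}).

\subsection{Master equations}

Let
\begin{equation}
p_\pm=\frac12\left(\mu\pm\sqrt{\mu^2+16k^2q^2}\right),\qquad H_\pm=2k^2r+p_\pm .
\end{equation}
Then $p_++p_-=\mu$, $p_+p_-=-4k^2q^2$ and $H_+H_-=4k^2r^2{\cal K}$. For real $k$, the functions ${\cal K}$ and $H_\pm$ are positive on $r\geq r_e$. We write $p,H$ for either choice of sign and $\tilde p,\tilde H$ for the other.

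For $q>0$ define
\begin{equation}
Y_\pm=y+\frac{4qk^2}{p_\pm}\psi .
\end{equation}
Eqs.(\ref{Lpsi}), (\ref{con}) and (\ref{Ly}) give
\begin{equation}
LY=-B,\qquad PY=\frac{H}{2p}B,\qquad B\equiv\frac{4q}{r}P\psi+\frac{p\tilde H}{2k^2r^2}u .
\label{B}
\end{equation}
Eliminating $B$, we obtain the two decoupled equations
\begin{equation}
H_\pm LY_\pm+2p_\pm PY_\pm=0 .
\label{master}
\end{equation}
For $q=0$ they hold with $Y_+=y$, $p_+=\mu$ and $Y_-=\psi$, $p_-=0$.

\subsection{Relation to the scalar equation}

Let $Y$ be any solution of eq.(\ref{master}) with $p\neq0$. Define the constants
\begin{equation}
\sigma=\frac{k^2\Delta}{p},\qquad C=1+k^2+\kappa\sigma .
\end{equation}
The sum and the product of $p$ and $\tilde p$ imply
\begin{equation}
2k^2Cr=2k^2H+2k^2rf+\frac{\tilde pH^2}{2pr},\qquad \lambda-\frac{k^2C\tilde p}{p}=s^2-\sigma^2 .
\label{id}
\end{equation}
In terms of $U=2prPY/H$, the master equation is the system
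\begin{equation}
PY=\frac{H}{2pr}U,\qquad(\partial_*-k^2)U=\frac{2k^2rfU+2pr\lambda Y}{H}.
\label{sys}
\end{equation}
Now put
\begin{equation}
\chi=U+\tilde pY=\tilde pY-rLY,\qquad N=\frac{2k^2CU+2p\lambda Y}{H}.
\label{chiN}
\end{equation}
From eq.(\ref{sys}),
$$
P\chi=\left(2k^2+\frac{2k^2rf}{H}+\frac{\tilde pH}{2pr}\right)U+\frac{2pr\lambda}{H}Y,
$$
$$
(\partial_*-k^2)N=\frac\lambda rU+\frac{2p\lambda}{H^2}\left(2k^2Cr-2k^2H-2k^2rf\right)Y .
$$
By the first identity in eq.(\ref{id}) these reduce to
\begin{equation}
P\chi=rN,\qquad(\partial_*-k^2)N=\frac\lambda r\chi .
\label{pair}
\end{equation}
Therefore $L\chi=0$, and $N$ {\it solves the scalar equation} (\ref{scalar}). The second identity in eq.(\ref{id}) inverts the transformation:
\begin{equation}
2p(s^2-\sigma^2)Y=HN-2k^2C\chi .
\label{inv}
\end{equation}

\subsection{Reconstruction of the fields}

Every pair of solutions $Y_\pm$ comes from a perturbation. To see this, recover $y$ and $\psi$ from $Y_\pm$ and define $u$ by eq.(\ref{con}). Then the master equations are two independent linear combinations of eqs.(\ref{Lpsi}) and (\ref{Ly}), so both of these hold. It remains to check eq.(\ref{Leta}). For $q>0$,
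$$
q\eta+\mu\psi=(\mu-rL)\psi-qy=\frac{q(\chi_+-\chi_-)}{p_+-p_-},
$$
where $\chi_\pm$ is built from $Y_\pm$ by eq.(\ref{chiN}). Thus $L(q\eta+\mu\psi)=0$, which is eq.(\ref{Leta}). For $q=0$ one has $\chi_+=\mu u$, so $Lu=0$ and eq.(\ref{Leta}) follows again.

The metric perturbation can be written covariantly as
\begin{equation}
h_{ij}=\frac{u}{2r}g_{ij}+\frac{1}{r{\cal K}}\left[\frac{2q}{r}\nabla_i\nabla_j\psi-\nabla_i\nabla_jy\right]^{TF},
\label{rec}
\end{equation}
where $TF$ denotes the trace-free part. To compare this with eq.(\ref{hJ}), note that on scalars
$$
\nabla_\tau\nabla_*=\partial_\tau\left(\partial_*-\frac{f'}{2}\right),\qquad
\nabla_\tau\nabla_\tau+\nabla_*\nabla_*=2\partial_*^2-(f+f')\partial_*-k^2f-fL .
$$
The $\tau*$ components agree by the $\tau$ derivative of eq.(\ref{con}). The sums of the $\tau\tau$ and $**$ components agree by the $r_*$ derivative of eq.(\ref{con}), together with eqs.(\ref{Lpsi}), (\ref{Ly}) and $f''+f'=2q^2/r^2$.

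Hence {\it perturbations modulo gauge correspond one to one to pairs $(Y_+,Y_-)$.} The maps in both directions are covariant differential operators which are regular at the future horizon, and no frequency is exceptional for them.

\section{Exact Solutions and Boundary Conditions}

At large $r$ the scalar field behaves as $r^{-1/2\pm\nu}$ and $Y$ behaves as $r^{1/2\pm\nu}$, where
\begin{equation}
\nu^2=s^2+k^2+\frac14 .
\label{curve}
\end{equation}
A frequency must therefore be specified together with the sign of $\nu$. We call a point $(s,\nu)$ of the curve (\ref{curve}) quasinormal if there is a mode, not pure gauge, with the following properties.
\begin{itemize}
\item It is analytic at the future horizon in the coordinates $(\tau+r_*,\rho,x)$.
\item At fixed $\tau$, its components are $r^{-1/2-\nu}$ times functions analytic in $1/r$ at infinity.
\end{itemize}
By section 3, this means that $e^{sr_*}Y_\pm$ are analytic at $r_e$ and $r^{\nu-1/2}Y_\pm$ are analytic at infinity.

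On the {\it physical sheet} ${\rm Re}\,\nu>0$ the mode vanishes at infinity and is square integrable there with the weight $e^\Phi$. An instability must lie on this sheet. The sheet ${\rm Re}\,\nu<0$ is reached by continuing outgoing waves through the cuts on the real $\omega$ axis.

Let $z=(r-r_e)/(r-r_c)$ and
\begin{equation}
a=\frac12+\nu-s,\qquad b=\frac12+\nu-\kappa s,\qquad c=1-(\kappa+1)s .
\end{equation}
The hypergeometric solutions \cite{fer1} of eq.(\ref{scalar}) adapted to the two ends are
$$
\Psi^h=z^{(c-1)/2}(1-z)^{1/2+\nu}\,\frac{F(a,b;c;z)}{\Gamma(c)},
$$
\begin{equation}
\Psi^\infty=z^{(c-1)/2}(1-z)^{1/2+\nu}\,\frac{F(a,b;1+2\nu;1-z)}{\Gamma(1+2\nu)} .
\end{equation}
By the connection formula 15.3.6 of \cite{as}, the coefficient of $(1-z)^{1/2-\nu}$ in $\Psi^h$ is $\Gamma(2\nu)/[\Gamma(a)\Gamma(b)]$. Since $1-z\sim\Delta/r$, their Wronskian is
\begin{equation}
W_0=r\left(\Psi^\infty\partial_*\Psi^h-\Psi^h\partial_*\Psi^\infty\right)=\frac{\Delta}{\Gamma(a)\Gamma(b)} .
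\label{W0}
\end{equation}

If $\Psi$ solves eq.(\ref{scalar}), then $\chi=r(\partial_*-k^2)\Psi$ and $N=\lambda\Psi$ solve eq.(\ref{pair}). By eq.(\ref{inv}),
\begin{equation}
Y[\Psi]=(s^2-k^4)H\Psi-2k^2Cr(\partial_*-k^2)\Psi
\label{sol}
\end{equation}
solves the master equation. This is the general solution for $s^2\neq k^4,\sigma^2$, and the remaining frequencies are reached as limits below.

Define $\nu_0=\frac12+k^2$ and $\nu_p=\frac12+\kappa\sigma$. The quadratic equation for $p$ is equivalent to
\begin{equation}
(\kappa^2-1)\sigma^2+\kappa\sigma=k^2,
\label{quad}
\end{equation}
so both $(k^2,\nu_0)$ and $(\sigma,\nu_p)$ lie on the curve (\ref{curve}). At the horizon eq.(\ref{id}) gives $2k^2Cr_e=(k^2+\sigma)H(r_e)$. At infinity we use $\lambda=\nu^2-\nu_0^2$ and $C=\nu_0+\nu_p$. The leading terms are then
$$
Y[\Psi^h]\sim H(r_e)(s+k^2)(s+\sigma)\Psi^h\qquad(r\to r_e),
$$
\begin{equation}
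Y[\Psi^\infty]\sim2k^2r(\nu+\nu_0)(\nu+\nu_p)\Psi^\infty\qquad(r\to\infty).
\label{lead}
\end{equation}
Accordingly we set
$$
Y^h=\frac{Y[\Psi^h]}{(s+k^2)(s+\sigma)},\qquad Y^\infty=\frac{Y[\Psi^\infty]}{(\nu+\nu_0)(\nu+\nu_p)} .
$$

The Wronskian of the master equation is $(r/H^2)(Y_1\partial_*Y_2-Y_2\partial_*Y_1)$. Evaluating it at the horizon on the solutions $\Psi\sim e^{\pm sr_*}$ shows that the map (\ref{sol}) multiplies Wronskians by $(s^2-k^4)(s^2-\sigma^2)$. On the curve (\ref{curve}) one also has $(s-k^2)/(\nu+\nu_0)=(1-a)/a$. Writing $\sigma_\pm,\nu_\pm$ for the values of $\sigma,\nu_p$ at $p=p_\pm$, the Wronskian of $Y^\infty$ and $Y^h$ is
\begin{equation}
W_\pm=\Delta\,\frac{1-a}{\Gamma(a+1)}\,\frac{s-\sigma_\pm}{(\nu+\nu_\pm)\,\Gamma(b)} .
\label{W}
\end{equation}

{\it The quasinormal points are exactly the zeros of $W_\pm$.} This needs an argument at the points where the exponents differ by integers.

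At either end, remove the prescribed prefactor. The equation then has exponents $0$ and $1-c'$, with $c'=c$ at the horizon and $c'=1+2\nu$ at infinity. Its Frobenius coefficients obey a recursion
$$
j(j-1+c')A_j=\sum_{l<j}C_{jl}A_l .
$$
With $A_0=1/\Gamma(c')$, each $A_j$ is an entire function divided by $j!\,\Gamma(c'+j)$, and the resulting solution is entire in the parameters. By eq.(\ref{lead}), $Y^h$ and $Y^\infty$ are these solutions up to nowhere vanishing factors. Their apparent poles are therefore removable.

If $c'\neq0,-1,\dots$, this solution spans the solutions allowed at that end. If $c'=1-J$ with $J$ a positive integer, then $A_j=0$ for $j<J$, and $A_J$ is a non-zero multiple of the coefficient of the logarithm in the solution of exponent $0$. For $A_J\neq0$ our solution again spans the allowed solutions. For $A_J=0$ it vanishes identically, and all solutions are allowed at that end. In each case the Wronskian vanishes if and only if some non-zero solution is allowed at both ends. The same argument applies to $W_0$.

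\section{Quasinormal Modes of the Uncharged Black Hole}

For $Q=0$ we have $\kappa=1$, $b=a$, $\sigma_+=k^2$ and $\nu_+=\nu_0$. The metric and the dilaton are described by $Y_+$. The Maxwell field obeys $L\psi=0$, which is solved by $\psi=r(\partial_*-k^2)\Psi$. This map contributes the factors $s+k^2$ and $\nu+\nu_0$ at the two ends, and it multiplies Wronskians by $-\lambda$. Hence
\begin{equation}
W_+\propto\frac{(1-a)^2}{\Gamma(a+1)^2},\qquad W_-\propto\frac{1-a}{\Gamma(a+1)\Gamma(a)} .
\label{Wun}
\end{equation}
The condition $a=-n$ has one solution on the curve (\ref{curve}):
\begin{equation}
\omega^0_n=-\frac{2i}{2n+1}\left[2\Lambda n(n+1)-m^2\right],\qquad
\nu=-\frac{(n+\frac12)^2+k^2+\frac14}{2n+1}.
\label{tower0}
\end{equation}
For $n\geq0$ these are the test scalar frequencies of \cite{fer1}, up to the sign convention for $\omega$. They all have $\nu<0$.

By eq.(\ref{Wun}), the metric-dilaton channel has the modes $n=-1,1,2,\dots$, and the Maxwell channel has $n=-1,0,1,2,\dots$. The only frequency on the physical sheet is the new one,
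\begin{equation}
\omega^0_{-1}=-2im^2 .
\end{equation}
It is a double zero of $W_+$ and a simple zero of $W_-$.

\section{Quasinormal Modes of Charged Black Holes}

\subsection{The spectrum for $m\neq0$}

Now $\kappa>1$. The condition $b=-n$, for $n\geq-1$, has two solutions:
\begin{equation}
\omega_n^\pm=-\frac{2i}{\kappa^2-1}\left[\kappa\Lambda(2n+1)\pm\sqrt{\Lambda^2\left(\kappa^2+4n(n+1)\right)+2\Lambda m^2(\kappa^2-1)}\right].
\label{tower}
\end{equation}
For $n\geq0$ these are again frequencies of \cite{fer1}. The corresponding exponent is
$$
\nu=\frac{n+\frac12\pm\kappa\sqrt{(n+\frac12)^2+(\kappa^2-1)(k^2+\frac14)}}{\kappa^2-1}.
$$
Thus $\omega_n^+$ lies on the physical sheet and $\omega_n^-$ does not.

By eq.(\ref{quad}), $\omega_{-1}^\pm$ is the point $(\sigma_\pm,\nu_\pm)$ and $\omega_0^\mp$ is the point $(-\sigma_\pm,-\nu_\pm)$. The factor $(s-\sigma_\pm)/(\nu+\nu_\pm)$ in eq.(\ref{W}) has a simple zero at the first point and a simple pole at the second. It has no other zeros or poles on the curve. The pole cancels one zero of $1/\Gamma(b)$. The complete spectrum is therefore as follows.

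\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Frequency & Channel & Sheet\\
\hline
$\omega^0_{-1}=-2im^2$ & $Y_+$ and $Y_-$ & $\nu>0$\\
$\omega^+_{-1},\ \omega^+_0$ & $Y_+$ & $\nu>0$\\
$\omega^+_n,\ n\geq1$ & $Y_+$ and $Y_-$ & $\nu>0$\\
\hline
$\omega^-_{-1},\ \omega^-_0$ & $Y_-$ & $\nu<0$\\
$\omega^-_n,\ \omega^0_n,\ n\geq1$ & $Y_+$ and $Y_-$ & $\nu<0$\\
\hline
\end{tabular}
\end{center}

\noindent If two entries coincide for special parameters, the orders of the zeros add.

All the frequencies are pure imaginary, and all those on the physical sheet are damped. The least damped of these is $\omega^+_{-1}=-2im^2\Delta/p_+$, which is eq.(\ref{slow}). It merges with $-2im^2$ as $Q\to0$, which explains the double zero in section 5. It tends to zero in the extreme limit.

The two modes with $\omega=-2im^2$ have $Y_\pm\propto e^{-k^2(\tau+r_*)}$ and $u=0$. They are linearized charged Vaidya solutions, whose mass and charge obey the heat equation along the circle.

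Some entries with $\nu<0$ have ${\rm Im}\,\omega>0$. Growing roots of the same kind have been read as instabilities of test fields, for example in \cite{fer4}. For the black holes considered here, a root with $s<0$ has $\nu<-\frac12$. The fields then diverge at infinity and violate the boundary condition of \cite{fer1}. For instance, $\omega_0^0=2im^2$ belongs to the scalar solution $e^{k^2(\tau+r_*)}$, which grows as $r^{k^2}$ for every charge, including the extreme one.

\subsection{Circularly symmetric modes}

For $m=0$ the perturbations split according to their parity in $x$.

In the even sector, $E_{xx}=0$ says that $\delta g_{xx}$ solves eq.(\ref{scalar}). The fields $g_{ij}$, $\Phi+\frac12\delta g_{xx}$ and $A_i$ obey the two dimensional equations, so ${\cal M}$ and ${\cal Q}$ are constant. Choose the gauge in which this shifted dilaton is unperturbed and $h_{\tau\rho}=0$. Then the two constants fix $h_{\rho\rho}$, and the dilaton equation fixes $h_{\tau\tau}$ up to a redefinition of $\tau$. Apart from shifts of mass and charge, the spectrum is thus given by the zeros of $W_0$.

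In the odd sector put ${\cal A}=\delta A_x$. The equation $E_{ix}=0$ integrates to
$$
r\left(\partial_\rho\delta g_{\tau x}-\partial_\tau\delta g_{\rho x}\right)=-2q{\cal A}+{\rm const}.
$$
The constant vanishes for $s\neq0$. The Maxwell equation then becomes
\begin{equation}
\frac1r\partial_*(r\partial_*{\cal A})=\left(s^2+\frac{2q^2f}{r^2}\right){\cal A}.
\label{heun}
\end{equation}
This is the zero momentum gauge field equation of Heun type met in \cite{gur}. For $q=0$ it is the scalar equation. For $q>0$ it is solved by
\begin{equation}
{\cal A}=(\partial_*+w)\Psi,\qquad w=\frac{\mu^2}{4q^2}-\frac{\mu}{2r}.
\end{equation}
Indeed, substituting and using eq.(\ref{scalar}), the coefficients of $\partial_*\Psi$ and $\Psi$ are
$$
f\left(\frac\mu r-f'-\frac{2q^2}{r^2}\right)\qquad{\rm and}\qquad f\left(\frac{\mu f'}{2r}-\frac{2q^2w}{r^2}\right),
$$
and both vanish.

The factors at the two ends are $-(s+\sigma_-)$ and $-(\nu+\nu_-)$, where $\sigma_-=-\kappa/(\kappa^2-1)$ is the value at $k=0$. The Wronskian is therefore proportional to $W_0(s-\sigma_-)/(\nu+\nu_-)$. On the physical sheet the even modes are $\omega_n^+$ with $n\geq0$, and the odd modes are $\omega_n^+$ with $n\geq1$.

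\subsection{Stability}

For $m\neq0$ put $Z=\sqrt r\,Y/H$ and $\ell=f(2k^2r-p)/H$. Eq.(\ref{master}) becomes
\begin{equation}
\partial_\tau^2Z-\partial_*^2Z+VZ=0,\qquad V=\frac{\ell^2}{4}-\frac{\partial_*\ell}{2}+k^2\ell .
\end{equation}
The potential is real and bounded. It tends exponentially to $0$ at the horizon and to $k^2+\frac14$ at infinity. Thus $-\partial_*^2+V$ is self-adjoint, with essential spectrum $[0,\infty)$. A negative eigenvalue would be a zero of $W_\pm$ with $s<0$ and $\nu>0$, and we have seen that there is none. Hence the operator is non-negative, and so is the conserved energy
$$
E=\int\left(|\partial_\tau Z|^2+|\partial_*Z|^2+V|Z|^2\right)dr_* .
$$

Let $Z_0$ be the static solution which tends to $1$ at the horizon. It is positive by Sturm's oscillation theorem. It grows as $r^\nu$, because $W_\pm\neq0$ at $s=0$, $\nu>0$. For smooth data of compact support, integration by parts gives $E\geq\int Z_0^2|\partial_*(Z/Z_0)|^2dr_*$. The Cauchy-Schwarz inequality then gives, for all times,
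\begin{equation}
|Z(\tau,r_*)|^2\leq E\,Z_0(r_*)^2\int_{r_*}^\infty\frac{dr_*}{Z_0^2}.
\end{equation}
The same bound applies to time derivatives of $Z$, and radial derivatives follow from the wave equation. By eqs.(\ref{simple}) and (\ref{rec}), the perturbation in each sector $m\neq0$ stays bounded for all time on every compact interval of $r>r_e$.

For $m=0$, the energies of eqs.(\ref{scalar}) and (\ref{heun}) are manifestly non-negative. Non-negativity on functions of compact support also survives the limit $r_c\to r_e$. So the extreme black hole has no exponentially growing mode of finite energy either.

\section{Quasinormal Modes of Spinning Charged Black Holes}

A spinning black hole is obtained from eq.(\ref{back}) by the boost
\begin{equation}
\tau=\gamma(\hat\tau-v\hat x),\qquad x=\gamma(\hat x-v\hat\tau),\qquad\gamma=(1-v^2)^{-1/2},
\end{equation}
with $0<|v|<1$ and with $\hat x$ periodic instead of $x$; see \cite{spin} for such solutions. Its charged QNM's were left open in \cite{fer3}. A mode $e^{-\hat s\hat\tau+i\hat k\hat x}$ with real $\hat k$ has
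\begin{equation}
s=\gamma(\hat s-iv\hat k),\qquad k=\gamma(\hat k+iv\hat s),\qquad\nu^2=\hat s^2+\hat k^2+\frac14 .
\end{equation}
The local equations and the boundary conditions are unchanged, but $k$ is now complex.

If ${\rm Re}\,k\neq0$, then ${\cal K}$ and $H_\pm$ have no zeros on $r\geq r_e$, and $p_+\neq p_-$. Sections 3 and 4 then apply without change. Eq.(\ref{quad}) gives
$$
\frac{(s-\sigma_+)(s-\sigma_-)}{(\nu+\nu_+)(\nu+\nu_-)}=\frac{b-1}{b},
$$
so the QNM's are exactly the zeros of
\begin{equation}
W_+W_-=\frac{\Delta^2(1-a)^2(b-1)}{\Gamma(a+1)^2\,\Gamma(b)\,\Gamma(b+1)} .
\end{equation}
By eq.(\ref{Wun}) this condition also covers $Q=0$. The zeros satisfy $\nu=\beta s-n-\frac12$ with $\beta=1$ or $\beta=\kappa$. Solving for the frequency,
\begin{equation}
\hat s=\frac{\beta\gamma D\pm\sqrt{D^2+(\beta^2\gamma^2-1)(\hat k^2+\frac14)}}{\beta^2\gamma^2-1},\qquad D=n+\frac12+i\beta\gamma v\hat k .
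\label{spinfreq}
\end{equation}
Here $n=-1,1,2,\dots$ for $\beta=1$, and $n=-1,0,1,2,\dots$ for $\beta=\kappa$.

To prove stability we need a statement which also covers ${\rm Re}\,k=0$. We show that {\it for every complex $k\neq0$, a QNM has $a$ or $b$ in the set $\{1,0,-1,\dots\}$.}

Suppose that neither is in this set. We first make an observation. Let a function behave as $e^{-\xi r_*}$ at the horizon and as $r^{-\beta\xi}$ at infinity, where $s=\pm\xi$ and $\beta\in\{1,\kappa\}$. It can satisfy the boundary conditions for $Y$ only if
$$
\frac{\kappa+1}{2}(s-\xi)=j_1,\qquad\nu=\frac12+\beta\xi-j_2,
$$
with integers $j_1,j_2\geq0$. For $s=\xi$ this gives $\frac12+\nu-\beta s=1-j_2$. For $s=-\xi$ it gives $\frac12+\nu-(\kappa+1-\beta)s=1-j_1-j_2$. In both cases the left side is $a$ or $b$, so both are excluded.

Now consider a QNM, and let $Y$ be one of its master functions with $p\neq0$. Eq.(\ref{master}) was derived without dividing by ${\cal K}$ or $H$, so it still holds. The functions $\chi=\tilde pY-rLY$ and $N=P\chi/r$ are smooth for $r>r_e$, and eqs.(\ref{pair}) and (\ref{inv}) extend by continuity through any zero of $H$. The function $N$ is a scalar solution satisfying both boundary conditions. Since $W_0\neq0$, it vanishes.

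Eq.(\ref{pair}) then gives $\chi\propto e^{-k^2r_*}$ and $\lambda\chi=0$. The observation, with $\xi=k^2$ and $\beta=1$, shows that $\chi=0$. Eqs.(\ref{inv}) and (\ref{chiN}) now give
$$
(s^2-\sigma^2)Y=0,\qquad\partial_*Y=-\left(\kappa\sigma+\frac{\tilde p}{2r}\right)Y .
$$
The bracket equals $\sigma$ at $r_e$. The observation, with $\xi=\sigma$ and $\beta=\kappa$, shows that $Y=0$.

For $q>0$, eq.(\ref{B}) gives $B=0$, and then eq.(\ref{Lpsi}) becomes $\tilde HL\psi+2\tilde pP\psi=0$. The same argument shows that $\psi=0$, even when $p_+=p_-$. For $q=0$ we have $L\psi=0$, and the argument given for $\chi$ applies to $\psi$. Hence $y=\psi=0$. By eqs.(\ref{con}), (\ref{simple}) and (\ref{hJ}) the perturbation vanishes, which is a contradiction.

Finally, suppose there is a growing mode, with $\hat s=-\varepsilon+i\Omega$, $\varepsilon>0$ and ${\rm Re}\,\nu>0$. Then $k\neq0$, and $a$ and $b$ have real parts greater than $\frac12$. So $a=1$ or $b=1$, that is, $\nu=\frac12+\beta s$. This implies
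$$
{\rm Re}\,\nu<\frac12,\qquad{\rm Im}\,\nu=\beta\gamma(\Omega-v\hat k).
$$
The imaginary part of $\nu^2=\hat s^2+\hat k^2+\frac14$ is $\beta\gamma(\Omega-v\hat k)\,{\rm Re}\,\nu=-\varepsilon\Omega$. Therefore $\Omega$ lies between $0$ and $v\hat k$. The real part then gives
$$
({\rm Re}\,\nu)^2\geq\varepsilon^2-\Omega^2+\hat k^2+\frac14>\frac14,
$$
which is impossible. Thus {\it the spinning black hole has no growing mode, for any non-extreme charge and any $|v|<1$.}

\section{Conclusion}

We have solved the linearized Einstein-Maxwell-dilaton equations around the charged dilaton black hole in 2+1 dimensions. The solutions are built from those of the test scalar equation by eq.(\ref{sol}), and the spectrum of the static black hole is given by the zeros of eq.(\ref{W}). In each channel two test scalar frequencies are removed and two new ones appear. The new ones include three diffusive modes, among them the least damped mode on the physical sheet. The static black hole is linearly stable in each angular sector, and the spinning one is mode stable.

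Some questions remain. For the extreme black hole we have excluded growing modes but have not computed the spectrum. For the spinning black hole, eq.(\ref{spinfreq}) is the complete spectrum when ${\rm Re}\,k\neq0$; for purely imaginary $k\neq0$ we have proved only a necessary condition. We have not computed the late time tails associated with the branch points at $\nu=0$. Since the master functions are explicit inside the horizon as well, they could be used to study how the perturbed metric behaves at the Cauchy horizon.

\begin{thebibliography}{99}

\bibitem{kok} K.D. Kokkotas and B.G. Schmidt, Living Rev. Rel. {\bf 2} (1999) 2.

\bibitem{btz} V. Cardoso and J.P.S. Lemos, Phys. Rev. {\bf D63} (2001) 124015; D. Birmingham, I. Sachs and S.N. Solodukhin, Phys. Rev. Lett. {\bf 88} (2002) 151301.

\bibitem{chan} K.C.K. Chan and R.B. Mann, Phys. Rev. {\bf D50} (1994) 6385; erratum {\bf D52} (1995) 2600.

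\bibitem{fer1} S. Fernando, Gen. Rel. Grav. {\bf 36} (2004) 71, hep-th/0306214.

\bibitem{lop} A. L\'opez-Ortega, Gen. Rel. Grav. {\bf 37} (2005) 167.

\bibitem{fer2} S. Fernando, Phys. Rev. {\bf D77} (2008) 124005, arXiv:0802.3321.

\bibitem{fer3} S. Fernando, ``Spinning dilaton black holes in 2+1 dimensions: quasi-normal modes and the area spectrum'', arXiv:0903.0088.

\bibitem{fer4} S. Fernando, P.A. Gonz\'alez and Y. V\'asquez, ``Extreme dilaton black holes in 2+1 dimensions: quasinormal modes'', arXiv:2204.02755.

\bibitem{mny} M.D. McGuigan, C.R. Nappi and S.A. Yost, Nucl. Phys. {\bf B375} (1992) 421.

\bibitem{bet} P. Betzios, U. G\"ursoy, M. J\"arvinen and G. Policastro, arXiv:1708.02252 and arXiv:1807.01718.

\bibitem{gur} U. G\"ursoy, M. J\"arvinen, G. Policastro and N. Zinnato, ``Analytic long-lived modes in charged critical plasma'', arXiv:2112.04296.

\bibitem{mon} V. Moncrief, Phys. Rev. {\bf D12} (1975) 1526.

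\bibitem{cha} S. Chandrasekhar, {\it The Mathematical Theory of Black Holes}, Oxford University Press (1983).

\bibitem{ki} H. Kodama and A. Ishibashi, Prog. Theor. Phys. {\bf 111} (2004) 29, hep-th/0308128.

\bibitem{jan} A. Jansen, A. Rostworowski and M. Rutkowski, ``Master equations and stability of Einstein-Maxwell-scalar black holes'', arXiv:1909.04049.

\bibitem{emp} R. Emparan, K. Izumi, R. Luna, R. Suzuki and K. Tanabe, ``Hydro-elastic complementarity in black branes at large $D$'', JHEP {\bf 06} (2016) 117.

\bibitem{as} M. Abramowitz and I.A. Stegun, {\it Handbook of Mathematical Functions}, Dover (1972).

\bibitem{spin} C.-M. Chen, ``T-duality and spinning solutions in 2+1 gravity'', hep-th/9810245; A.A. Garc\'{\i}a-D\'{\i}az and G. Guti\'errez-Cano, ``Dilaton minimally coupled to 2+1 Einstein Maxwell fields; stationary cyclic symmetric black holes'', arXiv:1412.5621.

\end{thebibliography}
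\end{document}
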